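\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\e}{\varepsilon}
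\newcommand{\mob}{\boldsymbol\mu}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\dist}{dist}

\title{Multiple ergodic averages for nilpotent multiplicative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the averages
$$\frac1N\sum_{n=1}^N S_{1,n}F_1\cdots S_{\ell,n}F_\ell$$
converge in norm, and we compute their limit, for multiplicative actions that generate a nilpotent group and satisfy one of two hypotheses. The first is a spectral condition that holds for all finitely generated actions and many infinitely generated ones. The second is that the actions have prime power exponent. For finitely generated actions, convergence persists when we insert polynomial iterates of transformations that need not commute with the actions. We also characterize joint ergodicity. This proves three conjectures of Charamaras, Koutsogiannis and Tsinas. Finally, we show that for general actions, convergence of all single averages does not imply convergence of the double ones.
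\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Norm convergence of multiple ergodic averages was proved by Host and Kra \cite{HK} for powers of one transformation, by Tao \cite{Tao} for commuting transformations, and by Walsh \cite{Walsh} for polynomial iterates in a nilpotent group. Zorin-Kranich \cite{ZK} extended Walsh's theorem to polynomial maps on amenable groups. In all these results one averages over F\o lner sets.

A \emph{multiplicative action} on a probability space $(X,\mu)$ is a sequence $(S_n)_{n\in\N}$ of invertible measure-preserving transformations with $S_{mn}=S_mS_n$. It is \emph{finitely generated} if $S_p$ takes finitely many values as $p$ runs over the primes. We study the averages
\begin{equation}\label{main}
\frac1N\sum_{n=1}^N S_{1,n}F_1\cdots S_{\ell,n}F_\ell,\qquad F_1,\dots,F_\ell\in L^\infty(\mu).
\end{equation}
Intervals are not F\o lner sets for multiplication, so this is partly a problem in number theory. For the rotation $S_nz=f(n)z$ by a completely multiplicative function $f$, it asks whether $f$ has a mean value. The answer is yes for real $f$, by Wirsing's theorem \cite{Wirsing}, and no for $f(n)=n^i$. Charamaras \cite{Cha} proved convergence for a single finitely generated action. Charamaras, Koutsogiannis and Tsinas then answered a question of Frantzikinakis \cite{Fra} as follows.

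\begin{TheoremA}[{\cite[Theorem 1.1]{CKT}}]
If $S_1,\dots,S_\ell$ are commuting finitely generated multiplicative actions, then the averages \eqref{main} converge in $L^2(\mu)$.
\end{TheoremA}

Their proof does not identify the limit. They conjectured that commutativity can be weakened to nilpotency, that polynomial iterates of further transformations can be inserted, and that a Berend--Bergelson criterion holds \cite[Conjectures 1.3, 1.5 and 1.6]{CKT}. Cases of the second conjecture with one action $S^{\Omega(n)}$ were treated by Charamaras \cite{Cha} and Xiao \cite{Xiao}. Most recently, Guo, Xiao and Zhang \cite{GXZ} handled $T_1^nF_1\cdot T_2^nF_2\cdot S^{\Omega(n)}F_3$ for three commuting transformations.

\subsection{Main results}
Let $\Gamma$ be a countable abelian group and let $a\colon\N\to\Gamma$ be completely additive. We define the \emph{spectrum} of $a$ by
$$\Spec(a)=\Big\{\chi\in\widehat\Gamma:\ \frac1N\sum_{n=1}^N\chi(a(n))\text{ does not tend to }0\Big\}.$$
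By Hal\'asz's theorem this is a subgroup of the compact group $\widehat\Gamma$. Given actions $S_1,\dots,S_\ell$, the tuples $a(n)=(S_{1,n},\dots,S_{\ell,n})$ generate an abelian group $\Gamma$, even if different actions do not commute. The \emph{spectrum of the actions} is the spectrum of this function $a$.

\begin{Theorem}\label{thm:main}
Let $S_1,\dots,S_\ell$ be multiplicative actions that generate a nilpotent group. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The spectrum of the actions is closed. This is the case if they are finitely generated.
\item[(ii)] There is a prime power $Q$ such that $S_{i,n}^Q=I$ for all $i$ and $n$.
\end{enumerate}
Then the averages \eqref{main} converge in $L^2(\mu)$. In case \textup{(ii)} the limit is
\begin{equation}\label{euler}
\lim_{y\to\infty}\ \prod_{p\le y}\Big(1-\frac1p\Big)\sum_{d:\ p\mid d\Rightarrow p\le y}\frac{S_{1,d}F_1\cdots S_{\ell,d}F_\ell}{d}.
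\end{equation}
\end{Theorem}

Case (i) contains Theorem A and proves \cite[Conjecture 1.3]{CKT}. Case (ii) is a Wirsing theorem for multiple averages. It is not contained in (i), since the natural map $\N\to\Q_+/\Q_+^2$ has a dense spectrum that is not closed.

To describe the limit in case (i), we use the following terminology. A \emph{polynomial product} on $\Gamma$ is a map
$$u(h)=g_1(h)F_1\cdots g_\ell(h)F_\ell,\qquad \|F_i\|_\infty\le1,$$
where the $g_i$ are polynomial maps from $\Gamma$ to a nilpotent group of measure-preserving transformations (see Section \ref{ss:poly}). By \cite{Walsh,ZK}, its averages along all F\o lner sequences have a common limit $\E_{h\in\Gamma}u(h)$. The summand in \eqref{main} is $u(a(n))$, with the coordinate projections as the $g_i$.

\begin{Theorem}\label{thm:limit}
Let $a\colon\N\to\Gamma$ be completely additive with closed spectrum. Let $\Gamma_0\subseteq\Gamma$ be the annihilator of $\Spec(a)$, and let $\CP_0=\{p: a(p)\notin\Gamma_0\}$. Then $\sum_{p\in\CP_0}1/p<\infty$, and for every polynomial product $u$ on $\Gamma$ we have, in $L^2(\mu)$,
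\begin{equation}\label{formula}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nu(a(n))=\prod_{p\in\CP_0}\Big(1-\frac1p\Big)\sum_{d:\ p\mid d\Rightarrow p\in\CP_0}\frac1d\,\E_{k\in\Gamma_0}u(a(d)+k).
\end{equation}
\end{Theorem}

In particular, the limit is $\E_{h\in\Gamma}u(h)$ for all $u$ if and only if the spectrum is trivial; necessity is seen by taking rotations. So whenever a completely additive sequence is ergodic, it is good for all nilpotent polynomial averages. An infinitely generated example is the sum of the prime factors of $n$, counted with multiplicity. Its spectrum is trivial by the theorems of Hal\'asz and Vinogradov.

Our next result proves \cite[Conjecture 1.5]{CKT}. A sequence is \emph{aperiodic} if it has mean zero on every infinite arithmetic progression.

\begin{Theorem}\label{thm:mixed}
Let $T_1,\dots,T_m$ generate a nilpotent group of measure-preserving transformations, let $p_{i,j}\in\Z[x]$ and $\|G_i\|_\infty\le1$, and put
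\begin{equation}\label{w}
w(n)=\prod_{i=1}^kT_1^{p_{i,1}(n)}\cdots T_m^{p_{i,m}(n)}G_i.
\end{equation}
Let $a\colon\N\to\Gamma$ be completely additive, and suppose that its values on primes form a finite generating set of $\Gamma$. Then for every polynomial product $u$ on $\Gamma$ the averages
$$\frac1N\sum_{n=1}^Nw(n)\,u(a(n))$$
converge in $L^2(\mu)$. If $\chi\circ a$ is aperiodic for all $\chi\ne1$, then the limit is $\E_{n\in\Z}w(n)\cdot\E_{h\in\Gamma}u(h)$.
\end{Theorem}

No relation is assumed between the transformations in $w$ and those in $u$. The case $a=\Omega$ answers \cite[Question 7.1]{Xiao}, which was settled in dimension three in \cite{GXZ}.

\begin{Corollary}\label{cor:comb}
Let $p_1,\dots,p_k\in\Z[x]$ vanish at $0$, and let $v_1,\dots,v_k,v'_1,\dots,v'_\ell\in\Z^m$. Every subset of $\Z^m$ with positive upper Banach density contains, for some $x\in\Z^m$ and $n\ge2$, the points
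$$x,\quad x+p_i(n)v_i\ \ (i\le k),\quad x+\Omega(n)v'_j\ \ (j\le\ell).$$
\end{Corollary}

Following \cite{CKT}, we call $S_1,\dots,S_\ell$ \emph{jointly pretentiously ergodic} if \eqref{main} always converges in $L^2(\mu)$ to $\prod_i\int F_i\,d\mu$, and we drop the word ``jointly'' when $\ell=1$. The finitely generated case of the next theorem is \cite[Conjecture 1.6]{CKT}, where we take the actions to commute so that $S_iS_j^{-1}$ is an action.

\begin{Theorem}\label{thm:joint}
Commuting multiplicative actions $S_1,\dots,S_\ell$ with closed spectrum are jointly pretentiously ergodic if and only if $S_1\times\dots\times S_\ell$ and all $S_iS_j^{-1}$, $i\ne j$, are pretentiously ergodic.
\end{Theorem}

These results suggest that multiple averages might converge whenever the corresponding single averages do. This is false.

\begin{Proposition}\label{prop:counter}
There is a completely additive $a\colon\N\to\Z$ such that $\frac1N\sum_{n\le N}T^{a(n)}F$ converges in $L^2$ for every invertible measure-preserving $T$ and every $F\in L^2$, while $\frac1N\sum_{n\le N}T^{a(n)}F_1\cdot T^{2a(n)}F_2$ diverges for some $T$ and some bounded $F_1,F_2$.
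\end{Proposition}

\subsection{Overview of the proof}
For Theorem \ref{thm:limit} we show that replacing $a(n)$ by $a(n)+k$, with $k\in\Gamma_0$, does not affect the averages. Averaging over $k$ then reduces the problem to the theorem of Walsh and Zorin-Kranich. For $\Omega(n)$ this invariance is due to Bergelson and Richter \cite{BR}, and it holds for arbitrary bounded functions of $\Omega(n)$. Gaussian and Poisson approximations of such additive functions are used in \cite{BRR,CKT}. In our generality $a$ can be injective, so the invariance has to come from the structure of $u$. We obtain it by PET induction, with an orthogonality criterion in place of van der Corput's lemma.

For Theorem \ref{thm:mixed} we split $w(n)$ into its projection on a finite-dimensional space and a remainder. The projection contributes scalar weights, which the same induction handles. The remainder has small correlations between prime dilates, so it is almost orthogonal to every function of $a(n)$.

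In Theorem \ref{thm:main}(ii) the invariance fails. Instead we use that the indicator function of a point of $\Z/Q\Z$ is a polynomial. This makes a random product of primes a polynomial image of Haar measure on a random group, to which \cite{ZK} applies. A second moment estimate transfers the conclusion to a random integer in $[1,N]$.

\subsection{Open problems}
We do not obtain a necessary and sufficient condition for the convergence of \eqref{main}. By Proposition \ref{prop:counter}, the existence of the mean values of the functions $\chi\circ a$ is not one. Our polynomial parametrization also needs $Q$ to be a prime power, which leaves the following open.

\begin{Problem}
Does Theorem \ref{thm:main}\textup{(ii)} hold for every $Q$, for instance for $Q=6$?
\end{Problem}

\subsection{Notation}
We write $[x]=\{1,\dots,\lfloor x\rfloor\}$, $e(x)=e^{2\pi ix}$, $\P$ for the primes and $\mob$ for the M\"obius function. The average over a finite set $A$ is $\E_{n\in A}$, and the average over the primes in $[N]$ is $\E_{p\le N}$. Probabilistic expectation is denoted by $\bE$. Unmarked norms are $L^2$ norms, and transformations are identified with the operators they induce.

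For $\CP\subseteq\P$ let $H(\CP)=\sum_{p\in\CP}1/p$. As in \cite{CKT}, the set $\CP$ is \emph{thin} if $H(\CP)<\infty$ and \emph{large} otherwise. We write $\langle\CP\rangle$ for the set of positive integers with all prime factors in $\CP$. Finally, $\CN_y=\langle\P\cap[y]\rangle$, $\CR_y=\langle\P\setminus[y]\rangle$ and $\kappa_y=\prod_{p\le y}(1-1/p)$.

\section{Background}

\subsection{Polynomial maps}\label{ss:poly}
A \emph{filtration of degree $D$} on a group $G$ is a chain of subgroups $G=G_0=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$ and $G_{D+1}=\{I\}$. For $g\colon\Gamma\to G$ put $\partial_kg(h)=g(h)^{-1}g(h+k)$. Let $\Poly_s$ be the set of $g$ such that $\partial_{k_1}\cdots\partial_{k_j}g$ takes values in $G_{s+j}$ for all $j\ge0$ and $k_1,\dots,k_j\in\Gamma$. The maps in $\Poly_0$ are called \emph{polynomial}.

Each $\Poly_s$ is a group, and $[\Poly_s,\Poly_{s'}]\subseteq\Poly_{s+s'}$. If $G$ is nilpotent, then any finitely many maps whose derivatives of some order vanish are polynomial for a common filtration. These facts go back to Leibman \cite{Lei2}; see \cite[Section 4]{ZK}.

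A polynomial product has a \emph{length} $\ell$ and a \emph{degree} $D$. Both are preserved by affine substitutions. Complex conjugates and tensor products of polynomial products are polynomial products.

\begin{Theorem}[{\cite{Walsh}, \cite[Theorem 1.1]{ZK}}]\label{thm:WZK}
Let $u$ be a polynomial product on a countable abelian group $\Gamma$, over any probability space. Then $\E_{h\in\Phi_M}u(h)$ converges in $L^2$ for every F\o lner sequence $(\Phi_M)$, and the limit does not depend on $(\Phi_M)$.
\end{Theorem}

Arbitrary translates of the sets $\Phi_M$ again form a F\o lner sequence, so the convergence is uniform over translates.

\subsection{Multiplicative functions}
Let $f$ be completely multiplicative with $|f|=1$, and put $\D(f,g)^2=\sum_p(1-\operatorname{Re}f(p)\overline{g(p)})/p$. We use the following results.
\begin{itemize}
\item The function $f$ has mean value zero if and only if $\D(f,n^{it})=\infty$ for all $t\in\R$ (Hal\'asz \cite{Hal}).
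\item If $\sum_p(1-f(p))/p$ converges, then $f$ has a mean value (Delange \cite{Del}).
\item If $f$ is not aperiodic, then $\D(f,\xi(n)n^{it})<\infty$ for some Dirichlet character $\xi$ and some $t\in\R$ \cite[Proposition 2.4]{FH}.
\end{itemize}
If $t\neq0$, the prime number theorem shows that $p^{it}$ lies in any given arc for a large set of primes. Hence
\begin{equation}\label{finite}
\text{if $f(\P)$ is finite and $\D(f,\xi(n)n^{it})<\infty$, then $t=0$ and $f(p)=\xi(p)$ off a thin set.}
\end{equation}
For finite $\CB\subseteq\P$, the Tur\'an--Kubilius inequality gives
\begin{equation}\label{TK}
\limsup_{N\to\infty}\E_{n\in[N]}\Big|\frac1{H(\CB)}\sum_{p\in\CB}\1_{p\mid n}-1\Big|\le H(\CB)^{-1/2}.
\end{equation}

\subsection{Gowers norms}
For $\nu\colon[N]\to\C$, extended by zero, let $\nu_h(n)=\nu(n+h)\overline{\nu(n)}$. Up to a constant factor, the Gowers norm is given by
$$\|\nu\|_{U^s[N]}^{2^s}=N^{-s-1}\sum_{h_1,\dots,h_{s-1}}\Big|\sum_n\nu_{h_1,\dots,h_{s-1}}(n)\Big|^2.$$

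\begin{Theorem}\label{thm:gowers}
Let $s\ge2$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 2.5]{FH})} If $f$ is multiplicative, $1$-bounded and aperiodic, then $\|f\|_{U^s[N]}\to0$.
\item[(b)] \textup{(\cite{GT1,GT2,GTZ}; see \cite{FHK} for this form)} Let $W=\prod_{p\le y}p$ and $\Lambda'=\1_\P\cdot\log$. Then
$$\lim_{y\to\infty}\limsup_{N\to\infty}\max_{b\in[W]\cap\CR_y}\|\kappa_y\Lambda'(Wn+b)-1\|_{U^s[N]}=0.$$
\end{enumerate}
\end{Theorem}

\section{Preparatory lemmas}

\subsection{An orthogonality criterion}
Our criterion uses the factorization into a smooth and a rough part from Daboussi's proof of the prime number theorem \cite{Dab}.

\begin{Proposition}\label{prop:crit}
Let $v$ be a bounded sequence in a Hilbert space. Suppose that $\eta(j)\to0$, and that for all $j,b,y\in\N$ and $\alpha\in(0,1)$,
$$\limsup_{N\to\infty}\E_{m\in\CR_y\cap(\alpha N,N]}\big\|\E_{d\in[j]}v(dbm)\big\|^2\le\eta(j)^2.$$
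Then $\E_{n\in[N]}v(n)\to0$.
\end{Proposition}

\begin{proof}
Fix $A,y\in\N$ and let $J=y^A$. Write $n=dm$ with $d\in\CN_y$ and $m\in\CR_y$. If $m\le N/(J+1)$, then $n\le N/\sqrt J$ or $d\ge\sqrt J$. The mean of $\log d$ over $n\in[N]$ is at most $\sum_{p\le y}\frac{\log p}{p-1}\ll\log y$. So these $n$ contribute $O(J^{-1/2}+A^{-1})$ to the average.

For $j\le J$, there are $(\kappa_y+o(1))N/(j(j+1))$ elements $m\in\CR_y$ with $\lfloor N/m\rfloor=j$. By M\"obius inversion, each of them contributes
$$\sum_{d\in\CN_y\cap[j]}v(dm)=\sum_{b\in\CR_y\cap[j]}\mob(b)\sum_{d\le j/b}v(dbm).$$
By the hypothesis and the Cauchy--Schwarz inequality, the remaining $n$ therefore contribute, as $N\to\infty$, at most
$$\kappa_y\sum_{b\in\CR_y\cap[J]}\frac1b\sum_{j=b}^J\frac{\eta(\lfloor j/b\rfloor)}j\le\kappa_y\prod_{y<p\le J}\Big(1-\frac1p\Big)^{-1}\sum_{i\le J}\frac{\eta(i)}i\ll\frac A{\log y}\sum_{i\le y^A}\frac{\eta(i)}i.$$
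This tends to $0$ as $y\to\infty$. We then let $A\to\infty$.
\end{proof}

\subsection{PET induction}
We recall the induction scheme of Bergelson \cite{Ber} and Leibman \cite{Lei1}. Fix a filtration of degree $D$. Changing the functions $F_i$, we may assume that $g_i(0)=I$ in every polynomial product. The \emph{level} of $g\not\equiv I$ is the largest $s$ with $g\in\Poly_s$. The \emph{weight} of a product is $(\omega_0,\dots,\omega_D)$, where $\omega_s$ is the number of distinct cosets $g_i\Poly_{s+1}$ among the $g_i$ of level $s$. Weights are well ordered lexicographically, and products of weight zero are constant. A product is \emph{reduced} if no $g_i$ is identically $I$. Deleting the factors with $g_i\equiv I$ does not change the weight.

\begin{Lemma}\label{lem:pet}
Let $u$ be a reduced polynomial product of length $\ell\ge1$, and let $k,k'\in\Gamma$. There is a polynomial product $u'$ of length $2\ell$ and smaller weight such that
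$$\langle u(h+k),u(h+k')\rangle=\int u'(h)\,d\mu\qquad\text{for all }h\in\Gamma.$$
\end{Lemma}

\begin{proof}
Put $g_i^k(h)=g_i(h+k)g_i(k)^{-1}=g_i(h)\,\partial_kg_i(h)\,\partial_kg_i(0)^{-1}$. If $g_i$ has level $s$, then $g_i^k\in g_i\Poly_{s+1}$. We may assume that $g_1$ has the largest level, say $s_1$. Applying $g_1(h)^{-1}$ to the integrand of the inner product gives a product $u'$ with maps $g_1^{-1}g_i^k$ and $g_1^{-1}g_i^{k'}$. For $s<s_1$, the map $g_1$ lies in the normal subgroup $\Poly_{s+1}$, so $\omega_s$ is unchanged. The cosets of level $s_1$ are multiplied by $g_1^{-1}$, so exactly one of them becomes trivial. Hence $\omega_{s_1}$ drops by one.
\end{proof}

For commuting transformations, the next two statements are essentially in \cite{FHK}.

\begin{Lemma}\label{lem:control}
Given $D$ and $\ell$, there is $s$ such that every polynomial product $w$ on $\Z$ of degree $D$ and length at most $\ell$ satisfies
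$$\|\E_{n\in[N]}\nu(n)w(n)\|\ll_{D,\ell}\|\nu\|_{U^s[N]}\qquad\text{for all }\nu\colon[N]\to\C.$$
\end{Lemma}

\begin{proof}
Delete the constant factors, expand the square and use Lemma \ref{lem:pet}. This gives
$$\Big\|\sum_n\nu(n)w(n)\Big\|^2\le\sum_{|h|<N}\Big\|\sum_n\nu_h(n)w_h(n)\Big\|,$$
where $w_h$ has smaller weight, or $w_h=1$ if $w$ is constant. After $j$ iterations the length is at most $2^j\ell$, so only finitely many weights can occur at that stage. By K\"onig's lemma, the weight is zero after a number $s-1$ of iterations that depends only on $D$ and $\ell$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{Corollary}\label{cor:primes}
Given $D,\ell$ and $\e>0$, there are $y$ and $N_0$ such that, for all $N\ge N_0$ and all $w$ as in Lemma \ref{lem:control},
$$\|\E_{p\le N}w(p)-\E_{r\in\CR_y\cap[N]}w(r)\|\le\e.$$
\end{Corollary}

\begin{proof}
By the prime number theorem, the first average is $\E_{n\in[N]}\Lambda'(n)w(n)+o(1)$, uniformly in $w$. Split it into progressions $Wn+b$, and apply Lemma \ref{lem:control} and Theorem \ref{thm:gowers}(b) to each.
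\end{proof}

\subsection{Removing a thin set of primes}

\begin{Lemma}\label{lem:closed}
Let $a\colon\N\to\Gamma$ be completely additive. If $a(\P)$ is finite, then $\Spec(a)$ is closed. If $\Spec(a)$ is closed, then the set $\CP_0$ of Theorem \ref{thm:limit} is thin. In that case the completely additive function $a_0\colon\N\to\Gamma_0$ that vanishes on $\CP_0$ and equals $a$ on the other primes has trivial spectrum.
\end{Lemma}

\begin{proof}
If $a(\P)$ is finite, then by \eqref{finite} the spectrum is the annihilator of the values that $a$ takes on large sets of primes. So it is closed.

Suppose that $\Spec(a)$ is closed. For $\chi\in\Spec(a)$ let $t(\chi)$ be the unique real number with $\D(\chi\circ a,n^{it(\chi)})<\infty$. The map $t$ is a homomorphism. The function $\rho(\chi)=|t(\chi)|+\D(\chi\circ a,n^{it(\chi)})$ is subadditive, and its sublevel sets are closed by Fatou's lemma. By Baire's theorem, one of these sets has nonempty interior in the compact group $\Spec(a)$. Finitely many translates of it cover the group, so $\rho$ is bounded. Thus $t=0$, and integration against Haar measure gives
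$$H(\CP_0)=\int_{\Spec(a)}\D(\chi\circ a,1)^2\,d\chi<\infty.$$
Finally, extend any $\chi\in\Spec(a_0)$ to $\Gamma$. The functions $\chi\circ a$ and $\chi\circ a_0$ agree on the primes outside $\CP_0$. So the extension lies in $\Spec(a)$, and $\chi$ is trivial on $\Gamma_0$.
\end{proof}

As in \cite{CKT}, we factor out the part of $n$ that lies in $\langle\CP_0\rangle$ and use M\"obius inversion. For any $Y\colon\N\times\Gamma\to L^2(\mu)$ this gives
\begin{equation}\label{thin}
\sum_{n\le N}Y(n,a(n))=\sum_{d,b\in\langle\CP_0\rangle}\mob(b)\sum_{n\le N/(db)}Y(dbn,a(d)+a_0(n)).
\end{equation}
Since $\sum_{d\in\langle\CP_0\rangle}1/d<\infty$, for bounded $Y$ we may divide by $N$ and take limits term by term.

\section{Actions with closed spectrum}

\subsection{The invariance property}
We include weights, which are needed in Section \ref{sec:mixed}.

\begin{Proposition}\label{prop:inv}
Let $a\colon\N\to\Gamma$ be completely additive and let $\Gamma_1\subseteq\Gamma$ be a subgroup of finite index. Let $\CW$ be a family of $1$-bounded complex sequences that is closed under products, conjugation and the dilations $\psi(n)\mapsto\psi(rn)$, $r\in\N$. Suppose that
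\begin{equation}\label{hyp}
\lim_{j\to\infty}\sup_{m\in\N}|\E_{d\in[j]}\psi(dm)\chi(a(d))|=0
\end{equation}
for all $\psi\in\CW$ and all $\chi\in\widehat\Gamma$ that are nontrivial on $\Gamma_1$. For a polynomial product $u$ put $u^*(h)=\E_{k\in\Gamma_1}u(h+k)$. Then
$$\E_{n\in[N]}\psi(n)\,(u-u^*)(a(n))\to0\qquad\text{for all }\psi\in\CW.$$
\end{Proposition}

\begin{proof}
We use induction on the weight of $u$. The case of weight zero is trivial, and otherwise we may assume that $u$ is reduced. Consider any function of the form $c(h)=\langle u(h+k),u(h+k')\rangle$, and let $c^*(h)$ be its mean over $h+\Gamma_1$. By Lemma \ref{lem:pet} and the induction hypothesis,
$$\E_{n\in[N]}\psi'(n)(c-c^*)(a(n))\to0\qquad\text{for all }\psi'\in\CW.$$
Translates of $c$ have the same form and $\CW$ is closed under dilations. So the same holds for averages over the multiples of any fixed integer. By inclusion--exclusion it holds for averages over $\CR_y\cap(\alpha N,N]$.

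Fix $k_0\in\Gamma_1$ and $\psi\in\CW$, and put $\delta(h)=u(h+k_0)-u(h)$ and $v(n)=\psi(n)\delta(a(n))$. For fixed $j$ and $b$, the quantity $\|\E_{d\in[j]}v(dbm)\|^2$ is a finite linear combination of sequences $\psi'(m)c(a(m))$. When we average it over $m\in\CR_y\cap(\alpha N,N]$, we may therefore replace it, at a cost of $o(1)$, by
$$\E_{k\in\Gamma_1}\big\|\E_{d\in[j]}\psi(dbm)\,\delta(a(d)+a(bm)+k)\big\|^2\le[\Gamma:\Gamma_1]\ \E_{h\in\Gamma}\big\|\E_{d\in[j]}\psi(dbm)\,\delta(a(d)+h)\big\|^2.$$
By Bochner's theorem there is a finite measure $\sigma$ on $\widehat\Gamma$ with $\E_{h\in\Gamma}\langle u(h+k),u(h)\rangle=\int\chi(k)\,d\sigma(\chi)$. Hence the right side is at most
$$\eta(j)^2:=[\Gamma:\Gamma_1]\int|\chi(k_0)-1|^2\sup_{m\in\N}|\E_{d\in[j]}\psi(dm)\chi(a(d))|^2\,d\sigma(\chi).$$
The integrand vanishes when $\chi$ is trivial on $\Gamma_1$. So $\eta(j)\to0$, by \eqref{hyp} and dominated convergence. Proposition \ref{prop:crit} now gives
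$$\E_{n\in[N]}\psi(n)\big(u(a(n)+k_0)-u(a(n))\big)\to0.$$
Average this over $k_0\in\Phi_M$, where $(\Phi_M)$ is a F\o lner sequence in $\Gamma_1$. By Theorem \ref{thm:WZK}, $\E_{k_0\in\Phi_M}u(h+k_0)\to u^*(h)$ uniformly in $h$ on each of the finitely many cosets of $\Gamma_1$. Letting $M\to\infty$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:limit} and \ref{thm:main}\textup{(i)}]
By Lemma \ref{lem:closed}, Proposition \ref{prop:inv} applies to $a_0\colon\N\to\Gamma_0$, with $\CW=\{1\}$ and $\Gamma_1=\Gamma_0$. Thus
$$\E_{n\in[N]}u(a(d)+a_0(n))\to\E_{k\in\Gamma_0}u(a(d)+k)\qquad\text{for every }d.$$
Insert this in \eqref{thin} and use $\sum_{b\in\langle\CP_0\rangle}\mob(b)/b=\prod_{p\in\CP_0}(1-1/p)$ to obtain \eqref{formula}. Theorem \ref{thm:main}(i) is a special case.
\end{proof}

\subsection{Joint ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
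Let $g_i$ be the coordinate projections of $\Gamma$, and let $\kappa=\prod_{p\in\CP_0}(1-1/p)$. For $F=(F_1,\dots,F_\ell)$, let $L(F)$ be the limit of \eqref{main}, let $L_0(F)=\E_{k\in\Gamma_0}\prod_ig_i(k)F_i$, and let $S_dF=(S_{i,d}F_i)_i$. Formula \eqref{formula} and M\"obius inversion give
$$L(F)=\kappa\sum_{d\in\langle\CP_0\rangle}\frac{L_0(S_dF)}d,\qquad \kappa L_0(F)=\sum_{d\in\langle\CP_0\rangle}\frac{\mob(d)L(S_dF)}d.$$
So $L(F)=\prod_i\int F_i$ for all $F$ if and only if $L_0(F)=\prod_i\int F_i$ for all $F$. The same argument applies to the single actions $g_ig_j^{-1}$ and $g_1\times\dots\times g_\ell$. It remains to check the criterion of Berend and Bergelson \cite{BB} for commuting actions $g_i$ of $\Gamma_0$. We recall that a product of ergodic actions is nonergodic exactly when the factors have eigenfunctions, not all constant, whose eigenvalues multiply to $1$.

Suppose that $L_0(F)=\prod_i\int F_i$ for all $F$. Then every $g_i$ is ergodic, and integrating shows that every $g_ig_j^{-1}$ is ergodic. Eigenfunctions as above would give $L_0(F)=\prod_iF_i\neq0=\prod_i\int F_i$. So the product action is ergodic.

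For the converse we use induction on $\ell$, the case $\ell=1$ being trivial. We claim that the product of the actions $g_ig_1^{-1}$, $i\ge2$, is ergodic. Otherwise take unimodular eigenfunctions $G_2,\dots,G_\ell$ as above. The eigenspaces of $g_ig_1^{-1}$ are one-dimensional, so $G_i$ is also an eigenfunction of $g_1$. Then $\overline{G_2\cdots G_\ell}\otimes G_2\otimes\dots\otimes G_\ell$ is a nonconstant invariant function for $g_1\times\dots\times g_\ell$, a contradiction. The induction hypothesis now applies to the actions $g_ig_1^{-1}$. For $u(h)=\prod_ig_i(h)F_i$ it gives
$$\E_{h\in\Gamma_0}\langle u(h+k),u(h)\rangle=\prod_i\langle g_i(k)F_i,F_i\rangle.$$
The mean of the right side over $k$ is $|\prod_i\int F_i|^2$. By van der Corput's lemma, $L_0(F)=0$ when some $F_i$ has integral zero. Multilinearity gives the general case.
\end{proof}

\section{Mixed averages}\label{sec:mixed}

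\subsection{Reduction to finite rank}
We first show that averages over prime dilates concentrate near a finite set.

\begin{Lemma}\label{lem:tight}
Let $z$ have the form \eqref{w} and let $\e\in(0,1)$. There is a finite set $E\subseteq L^2(\mu)$ with
$$\limsup_{P\to\infty}\limsup_{N\to\infty}\E_{n\in[N]}\dist\big(\E_{p\le P}z(pn),E\big)^2\ll\e.$$
\end{Lemma}

\begin{proof}
Choose $y$ from Corollary \ref{cor:primes} for the degree of $z$ and twice its length, and write $\CR=\CR_y$. Outside a set of density at most $\e$, we have $n=bm$ with $m\in\CR$ and $b$ in a fixed finite subset of $\CN_y$. We treat each $b$ separately and rename $z(b\,\cdot)$ as $z$. It then suffices to show that, with $L=\lim_P\E_{r\in\CR\cap[P]}z(r)$,
$$\limsup_{P\to\infty}\limsup_{N\to\infty}\E_{m\in\CR\cap[N]}\|\E_{p\le P}z(pm)-L\|^2\ll\e.$$
By Corollary \ref{cor:primes}, the left side is at most $I+O(\e)$, where
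$$I=\lim_{P\to\infty}\lim_{N\to\infty}\E_{r,r'\in\CR\cap[P]}\E_{m\in\CR\cap[N]}Y(r,r',m),\qquad Y=\langle z(rm)-L,z(r'm)-L\rangle.$$
The function $Y$ is a signed sum of four integrals of polynomial products on $\Z^3$, and $\CR$ is a finite union of progressions. By Theorem \ref{thm:WZK}, the joint limit and both iterated limits exist, so they agree. We interchange the limits and apply Corollary \ref{cor:primes} in the variable $m$, uniformly in $r$ and $r'$. This gives
$$I\le4\e+\liminf_{N\to\infty}\E_{q\le N}\|\zeta(q)-L\|^2,\qquad\zeta(q)=\lim_{P\to\infty}\E_{r\in\CR\cap[P]}z(rq),$$
where $q$ runs over primes. For $q>y$ we have
$$\zeta(q)-L=q\lim_{P\to\infty}\E_{x\in\CR\cap[P]}z(x)\big(\1_{q\mid x}-1/q\big).$$
The functions $\1_{q\mid x}-1/q$ are orthogonal on $\CR$ and have mean square at most $1/q$. Bessel's inequality gives $\sum_{q>y}\|\zeta(q)-L\|^2/q\le1$. By partial summation the lower limit above is zero, so $I\le4\e$.
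\end{proof}

\begin{Proposition}\label{prop:rank}
Let $w$ have the form \eqref{w}, let $a$ be completely additive with $R=|a(\P)|<\infty$, and let $\e\in(0,1)$. There is an orthogonal projection $\Pi$ of finite rank on $L^2(\mu)$ such that
$$\limsup_{N\to\infty}\sup_\Psi\big|\E_{n\in[N]}\langle w(n)-\Pi w(n),\Psi(a(n))\rangle\big|\ll R\e^{1/4},$$
where $\Psi$ runs over all maps from $\Gamma$ to the unit ball of $L^2(\mu)$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:tight} to $z=w\otimes\overline w$ on $X\times X$. Choose $\Pi$ such that $(I-\Pi)\otimes I$ maps each element of $E$ to a vector of norm at most $\e$. Put $w'=w-\Pi w$ and
$$C_P(n)=\E_{p,p'\le P}|\langle w'(pn),w'(p'n)\rangle|^2=\big\|\E_{p\le P}w'(pn)\otimes\overline{w'(pn)}\big\|^2.$$
Then $C_P(n)^{1/2}\le\e+\dist(\E_{p\le P}z(pn),E)$. So there is $j_0$ such that $\limsup_N\E_{n\in[N]}C_{2^j}(n)\ll\e$ for all $j>j_0$.

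We now follow K\'atai's argument \cite{Kat}. Let $\CB=\P\cap(2^{j_0},2^{j_1}]$ and $H=H(\CB)$. By \eqref{TK}, the average in the statement is at most
$$H^{-1/2}+o(1)+\frac1{HN}\sum_{j_0<j\le j_1}\ \sum_{n\le N/2^{j-1}}\bigg|\sum_{\substack{2^{j-1}<p\le2^j\\ p\le N/n}}\langle w'(pn),\Psi(a(n)+a(p))\rangle\bigg|.$$
Group the primes by the value of $a(p)$ and apply the Cauchy--Schwarz inequality. The innermost sum is then at most $R\,\pi(2^j)C_{2^j}(n)^{1/4}$ in modulus. So the upper limit in the statement is
$$\ll H^{-1/2}+\frac{R\e^{1/4}}H\sum_{j_0<j\le j_1}\frac1j.$$
We let $j_1\to\infty$ and use Mertens' theorem.
\end{proof}

\subsection{The proof of Theorem \ref{thm:mixed}}
By Lemma \ref{lem:closed} and \eqref{thin}, we may replace $(a,\Gamma)$ by $(a_0,\Gamma_0)$. So we assume that $\Spec(a)$ is trivial; the group $\Gamma$ is still finitely generated. Let $R=|a(\P)|$. Let $\Xi$ be the group of $\chi\in\widehat\Gamma$ such that $\chi\circ a$ agrees with a Dirichlet character $\xi$ on the primes outside a thin set. By \eqref{finite}, $\chi\circ a$ is aperiodic for every $\chi\notin\Xi$.

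Let $\chi\in\Xi$. By Dirichlet's theorem, $\xi$ takes each of its nonzero values on a large set of primes, so its order is at most $R$. Thus $\chi^{R!}\in\Spec(a)=\{1\}$, which shows that $\Xi$ is finite. Moreover, $\chi\circ a$ agrees with a periodic sequence outside a set of arbitrarily small upper density. Indeed, for large $y$ discard the $n$ that are divisible by an exceptional prime larger than $y$, or by $p^y$ for some $p\le y$. For the remaining $n$ we have $\chi(a(n))=\chi(a(d))\xi(n/d)$, where $d$ is the largest divisor of $n$ in $\CN_y$.

Let $\Gamma_1$ be the annihilator of $\Xi$, and define $u^*$ as in Proposition \ref{prop:inv}. Then $u^*$ is a linear combination of the characters in $\Xi$, with coefficients in $L^\infty(\mu)$. By the previous paragraph and Theorem \ref{thm:WZK}, the averages $\E_{n\in[N]}w(n)u^*(a(n))$ converge. We claim that
\begin{equation}\label{claim}
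\E_{n\in[N]}w(n)\,(u-u^*)(a(n))\to0.
\end{equation}

Let $\CW$ consist of the sequences $\langle z(n),F\rangle$, where $z$ is a polynomial product on $\Z$ over some probability space and $\|F\|\le1$. Taking tensor products shows that $\CW$ has the closure properties required in Proposition \ref{prop:inv}. Condition \eqref{hyp} follows from Lemma \ref{lem:control} and Theorem \ref{thm:gowers}(a), since the degree and length of $d\mapsto z(dm)$ do not depend on $m$. Hence for every $F\in L^2(\mu)$ the averages
$$\E_{n\in[N]}\langle w(n),F\rangle\,(u-u^*)(a(n))$$
tend to $0$ in $L^2(\mu)$. They are bounded in $L^\infty(\mu)$, so they still tend to $0$ after multiplication by $F$. Thus \eqref{claim} holds with $w$ replaced by $\Pi w$, for any orthogonal projection $\Pi$ of finite rank.

For $w-\Pi w$, we pair the average with a unit vector $F$ and apply Proposition \ref{prop:rank} with $\Psi=\frac12F\cdot\overline{(u-u^*)}$. This proves \eqref{claim}, and hence convergence.

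If $\chi\circ a$ is aperiodic for all $\chi\ne1$, then $\Spec(a)$ is trivial from the start and $\Xi=\{1\}$. So $u^*$ is the constant $\E_{h\in\Gamma}u(h)$, and \eqref{claim} gives the limit.\qed

\begin{proof}[Proof of Corollary \ref{cor:comb}]
Furstenberg's correspondence principle gives a $\Z^m$-action $(T^v)$ and a set $B$ with $\mu(B)>0$. Put $w(n)=\prod_iT^{p_i(n)v_i}\1_B$ and $u(h)=\prod_jT^{hv'_j}\1_B$, and let $L_1,L_2\ge0$ be their means over $\Z$. For $|z|=1$ and $z\ne1$, the function $z^{\Omega(n)}$ is aperiodic by \eqref{finite}. Theorem \ref{thm:mixed} therefore gives
$$\E_{n\in[N]}\int_Bw(n)u(\Omega(n))\,d\mu\to\int_BL_1L_2\,d\mu.$$
If $B'=B\cap\{L_i=0\}$ had positive measure, the polynomial Szemer\'edi theorem \cite{BL} applied to $B'$ would give $\int_{B'}L_i\,d\mu>0$, which is absurd. So $L_1L_2>0$ almost everywhere on $B$, and the limit is positive.
\end{proof}

\section{Actions of prime power exponent}

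We now prove Theorem \ref{thm:main}(ii). Replacing $Q$ by $Q^2$, we may assume that $Q\ge3$. Implied constants may depend on $Q$. We extend the actions to $\Q_+$, assume that $\|F_i\|_\infty\le1$, and write
$$u(r)=S_{1,r}F_1\cdots S_{\ell,r}F_\ell.$$
Note that $u(d\,\cdot)$ has the same form as $u$. A \emph{thinning} of a set is a random subset that keeps each element independently with probability $1/Q$.

\subsection{Averages over random subsets}

\begin{Lemma}\label{lem:cube}
Let $T_{i,k}$, for $i\in[\ell]$ and $k\in\N$, be measure-preserving transformations that generate a nilpotent group. Suppose that $T_{i,k}^Q=I$ and $T_{i,k}T_{i,k'}=T_{i,k'}T_{i,k}$. For bounded functions $G_i$ and finite $B\subseteq\N$ put
$$U(B)=\prod_{i=1}^\ell\Big(\prod_{k\in B}T_{i,k}\Big)G_i.$$
Let $B_K$ be a thinning of $[K]$. Then there is $L\in L^2$ such that
$$\lim_{K\to\infty}\ \sup_{B\subseteq\N\setminus[K]\text{ finite}}\|\bE\,U(B_K\cup B)-L\|=0.$$
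\end{Lemma}

\begin{proof}
Let $\iota\colon\Z/Q\Z\to\Z/Q\Z$ be the indicator function of $-1$. By Lucas' theorem, $\iota(x)\equiv\binom x{Q-1}^Q\pmod Q$ for $x\ge0$. So all differences of $\iota$ of order greater than $Q^2$ vanish. On the group $\bigoplus_{k\in\N}\Z/Q\Z$ define $g_i(x)=\prod_kT_{i,k}^{\iota(x_k)}$. Each $g_i$ takes values in an abelian group, and its derivatives of order greater than $Q^2$ vanish. So it is polynomial. Now $\bE\,U(B_K\cup B)$ is the average of $\prod_ig_i(x)G_i$ over the coset $(\Z/Q\Z)^K-\1_B$. The subgroups $(\Z/Q\Z)^K$ form a F\o lner sequence, so Theorem \ref{thm:WZK} applies.
\end{proof}

\subsection{Slow variation}

\begin{Lemma}\label{lem:slow}
Let $M(x)=\E_{n\in[x]}u(n)$. Then $\|M(\lambda x)-M(x)\|\to0$ as $x\to\infty$, for every $\lambda>1$.
\end{Lemma}

\begin{proof}
Suppose that $\|M(\lambda x)-M(x)\|>16\e$ for arbitrarily large $x$. We construct a system that violates Lemma \ref{lem:cube}.

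Split $\N$ into consecutive blocks, where the $j$th block has length $2^jK_0$ and ends at $K_j$. For $k$ in the $j$th block put $\delta_k=(-1)^{j+1}Q\log\lambda/(2^jK_0)$, and write $\delta(B)=\sum_{k\in B}\delta_k$. Let $\lambda_j=\lambda$ for odd $j$ and $\lambda_j=1$ for even $j$. Then $\delta(B_{K_j})$ has mean $\log\lambda_j$ and variance at most $Q(\log\lambda)^2/K_0$. We fix $K_0$ so large that this bound is at most $\e^2$ and that $|\delta_k|\le1$. Since $\|M(xe^s)-M(x)\|\le2|s|+o(1)$, we get
\begin{equation}\label{drift}
\big\|\bE\,M\big(xe^{\delta(B_{K_j})}\big)-M(\lambda_jx)\big\|\le2\e+o_{x\to\infty}(1).
\end{equation}

Fix $K$ and a small $\eta>0$. For each $k\le K$ there are a finite set $\CB_k\subseteq\P$ with $H(\CB_k)\ge1/\eta$ and an injection $p\mapsto p'$ of $\CB_k$ into $\P$ with $|\log(p'/p)-\delta_k|\le\eta$. To see this, let $I_i=(e^{i\eta},e^{(i+1)\eta}]$. For large $i$, the prime number theorem lets us match $\gg_\eta e^{i\eta}/i$ primes of $I_i$ with primes of $e^{\delta_k}I_i$, and $\sum_i1/i$ diverges.

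Choose $p_k\in\CB_k$ independently, with probabilities proportional to $1/p$. Then choose $m$ uniformly in $[x/(p_1\cdots p_K)]$. On the resulting finite probability space $\Theta$ put $n=mp_1\cdots p_K$ and $b_k=p_k'/p_k$. For $B\subseteq[K]$ we have
$$n\prod_{k\in B}b_k=m\,\tilde p_1\cdots\tilde p_K,$$
where $\tilde p_k=p_k'$ for $k\in B$ and $\tilde p_k=p_k$ otherwise. Up to an error $O_K(\eta)+o(1)$ in total variation, the $\tilde p_k$ are independent with probabilities proportional to $1/p$ on their ranges, and $m$ is uniform in $[xe^{\delta(B)}/(\tilde p_1\cdots\tilde p_K)]$. Applying \eqref{TK} $K$ times shows that the product is uniform in $[xe^{\delta(B)}]$, up to an error $O_K(\eta^{1/2})+o(1)$. Thus, for small $\eta$ and all large $x$,
\begin{equation}\label{model}
\Big\|\bE\,u\Big(n\prod_{k\in B}b_k\Big)-M\big(xe^{\delta(B)}\big)\Big\|\le\e\qquad\text{for all }B\subseteq[K].
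\end{equation}

Take such an $x$ with $\|M(\lambda x)-M(x)\|>16\e$. On $\Theta\times X$, let $T_{i,k}$ act on each fibre as $S_{i,b_k}$, with $T_{i,k}=I$ for $k>K$. Let $G_i$ equal $S_{i,n}F_i$ on each fibre. These data satisfy the hypotheses of Lemma \ref{lem:cube}, and the nilpotency class is bounded independently of $K$. Integrating over $\Theta$ and using \eqref{drift} and \eqref{model}, we obtain, for large $x$,
\begin{equation}\label{osc}
\|\bE\,U(B_{K_{j+1}})-\bE\,U(B_{K_j})\|_{L^2(\Theta\times X)}\ge8\e\qquad\text{whenever }K_{j+1}\le K.
\end{equation}

Finally we let $K\to\infty$. The joint law of the functions $gG_i$, where $g$ runs over the free group on the symbols $T_{i,k}$, is a shift-invariant measure on a compact product of discs. Take a weak limit point of these measures. Group relations that hold for every $K$ hold in the limit system. So does \eqref{osc} for every $j$, because it involves only integrals of polynomials in finitely many coordinates. This contradicts Lemma \ref{lem:cube}.
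\end{proof}

\subsection{The proof of Theorem \ref{thm:main}\textup{(ii)}}
Let $\CS$ be the set of squarefree elements of $\CR_Q$. For $y>Q$, let $\beta_y$ be the law of the product of a random set of primes in $(Q,y]$ that contains each $p$ independently with probability $1/(p+1)$. Thus $\beta_y(d)$ is proportional to $1/d$ on $\CS\cap\CN_y$. Put $U_y(m)=\sum_d\beta_y(d)u(dm)$. The main task is to show that
\begin{equation}\label{goal}
\lim_{N\to\infty}\E_{n\in\CS\cap[N]}u(n)=\lim_{y\to\infty}U_y(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: the random model.}
Let $A$ be a random set of primes that contains each $p>Q$ independently with probability $Q/(p+1)$. It is almost surely infinite. The product of a thinning of $A\cap[y]$ has law $\beta_y$. Let $U_{A,y}(m)$ be the conditional expectation of $u(dm)$ given $A$, where $d$ is this product. Lemma \ref{lem:cube}, applied to the transformations $S_{i,p}$ with $p\in A$, gives $L(A)$ such that
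$$\e_y(A):=\sup_m\|U_{A,y}(m)-L(A)\|\to0.$$
Here $m$ runs over the squarefree elements of $\langle A\setminus[y]\rangle$. Put $L=\bE\,L(A)$ and $\Delta_y=\sup_m\|U_y(m)-L\|$, with the same range of $m$. Averaging over $A\cap[y]$ gives
$$\Delta_y\le\bE\big(\e_y(A)\,\big|\,A\setminus[y]\big)+\big\|\bE\big(L(A)\,\big|\,A\setminus[y]\big)-L\big\|.$$
By dominated convergence, the backward martingale theorem and Kolmogorov's zero--one law, $\bE\Delta_y\to0$. As $\Delta_y\le2$, also $\bE\Delta_y^2\to0$. Taking $m=1$ shows that $U_y(1)\to L$.

\smallskip\noindent\textbf{Step 2: change of measure.}
Let $n_{>y}$ denote the largest divisor of $n$ in $\CR_y$. We show that, uniformly in $y$ and in large $N$,
\begin{equation}\label{transfer}
\E_{n\in\CS\cap[N]}\|U_y(n_{>y})-L\|\ll(\bE\Delta_y^2)^{1/2}.
\end{equation}
Let $n_A$ be the product of a thinning of $A\cap[N]$. Since $\beta_N(n)\asymp1/(n\log N)$ for $n\in\CS\cap[N]$, the left side of \eqref{transfer} is $\ll\bE(Z\Delta_y)$, where
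$$Z=\frac{\log N}N\,\bE\big(n_A\1_{n_A\le N}\,\big|\,A\big).$$
So it suffices to show that $\bE Z^2\ll1$.

Let $n_A'$ come from a second thinning, independent of the first given $A$, and put $\theta=1/Q$. A prime $p\in(Q,N]$ divides both $n_A$ and $n'_A$ with probability $\theta/(p+1)$. It divides a specified one of them and not the other with probability $(1-\theta)/(p+1)$. It divides neither with probability $1-(2-\theta)/(p+1)\ge(p-1)/(p+1)$. Let $\rho_z(n)=\mob(n)^2\prod_{p\mid n}\frac{zp}{p-1}$. For pairwise coprime $g,m,m'$, it follows that
$$\mathbf P(n_A=gm,\ n'_A=gm')\ll(\log N)^{\theta-2}\,\frac{\rho_\theta(g)\rho_{1-\theta}(m)\rho_{1-\theta}(m')}{gmm'}.$$
We use the standard bound $\sum_{n\le x}\rho_z(n)\ll_zx(\log2x)^{z-1}$ \cite[Chapter III.3]{Ten}. Summing over $m,m'\le N/g$, and then over $g$ in $J\asymp\log N$ dyadic ranges, we get
$$\bE Z^2\ll(\log N)^\theta\sum_{g\le N}\frac{\rho_\theta(g)}g\Big(\log\frac{2N}g\Big)^{-2\theta}\ll J^\theta\sum_{j\le J}j^{\theta-1}(J+1-j)^{-2\theta}\ll1,$$
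because $2\theta<1$. This proves \eqref{transfer}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Fix $y$ and put $V_d(x)=\E_{m\in\CS\cap\CR_y\cap[x]}u(dm)$. The indicator function of $\CS\cap\CR_y$ is a Dirichlet convolution $1*f$ with $\sum_b|f(b)|/b<\infty$. So Lemma \ref{lem:slow}, applied to each $u(db\,\cdot)$, gives $V_d(N/d')-V_d(N)\to0$ for all $d,d'$. Splitting $n$ according to the value of $n/n_{>y}$, we have
\begin{align*}
\E_{n\in\CS\cap[N]}u(n)&=\sum_d\beta_y(d)V_d(N/d)+o(1),\\
\E_{n\in\CS\cap[N]}U_y(n_{>y})&=\sum_{d,d'}\beta_y(d)\beta_y(d')V_d(N/d')+o(1).
\end{align*}
The sums are finite, so the two left sides differ by $o(1)$. Using \eqref{transfer} and letting $y\to\infty$, we obtain \eqref{goal}.

Every positive integer is uniquely $bn$ with $n\in\CS$ and $b\in\mathcal E$, where $\mathcal E$ is the set of integers in which every prime $p>Q$ has even exponent. We have $\sum_{b\in\mathcal E}1/b<\infty$. Let $\gamma$ be the density of $\CS$. Applying \eqref{goal} to each $u(b\,\cdot)$, we see that \eqref{main} converges to $\gamma\sum_{b\in\mathcal E}\frac1b\lim_yU_y(b)$. The expression inside the limit in \eqref{euler} equals
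$$\kappa_y\prod_{Q<p\le y}\Big(1+\frac1p\Big)\sum_{b\in\mathcal E\cap\CN_y}\frac{U_y(b)}b,$$
and the factor in front of the sum tends to $\gamma$. By dominated convergence the two limits agree.\qed

\section{A counterexample}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Fix an irrational $\beta$ and a small $\e>0$. Let $p_1<p_2<\cdots$ be the primes exceeding a large number $y$. Put $\theta_j=1/\log\log p_{2j}$, and let $\|\cdot\|_{\R/\Z}$ be the distance to $\Z$. By Weyl's theorem the points $(\beta A,2\beta A^2)$, $A\in\N$, are dense in the torus. So we can choose integers $A_j$ inductively with
\begin{equation}\label{choice}
\|2\beta A_j^2-\theta_j\|_{\R/\Z}+\sum_{i<j}\|4\beta A_iA_j\|_{\R/\Z}\le\e2^{-j}.
\end{equation}
Define completely additive functions $a$ and $b$ that vanish on the primes up to $y$ by
$$a(p_{2j-1})=A_j,\qquad a(p_{2j})=-A_j,\qquad b(p_{2j-1})=b(p_{2j})=\theta_j.$$

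We first show that $f(n)=e(\alpha a(n))$ has a mean value for every real $\alpha$. By the spectral theorem, this gives convergence of all single averages. By Hal\'asz's theorem we may assume that $\D(f,n^{it})<\infty$ for some $t$. We have $f(p_{2j})=\overline{f(p_{2j-1})}$, and Bertrand's postulate gives
$$\sum_j\frac{p_{2j}-p_{2j-1}}{p_{2j-1}^2}\ll\sum_j\Big(\frac1{p_{2j-1}}-\frac1{p_{2j}}\Big)<\infty.$$
It follows that $\D(\overline f,n^{it})<\infty$, so $t=0$. It also follows that $\sum_p\operatorname{Im}f(p)/p$ converges. Delange's theorem now applies.

Next, let $T(x_1,x_2)=(x_1+\beta,\,x_2+2x_1+\beta)$ on $(\R/\Z)^2$, and let $F_1=e(-2x_2)$ and $F_2=e(x_2)$. Then
$$T^kF_1\cdot T^{2k}F_2=e(-x_2)\,e(2\beta k^2).$$
So it suffices to show that $e(2\beta a(n)^2)$ has no mean value. For large $y$, the integers divisible by some $p_j^2$ or some $p_{2j-1}p_{2j}$ have upper density at most $\e$. For every other $n$ we have $a(n)=\sum_jD_jA_j$ and $b(n)=\sum_jD_j^2\theta_j$, with $D_j\in\{0,\pm1\}$. Hence $\|2\beta a(n)^2-b(n)\|_{\R/\Z}\le\e$ by \eqref{choice}. For large $y$ we also have $\sum_pb(p)^2/p\le\e^2$. The Tur\'an--Kubilius inequality then gives
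$$\E_{n\in[N]}e(2\beta a(n)^2)=e\Big(\sum_{p\le N}\frac{b(p)}p\Big)+O(\e)+o(1).$$
The sum in the exponent tends to infinity with increments that tend to zero. So the averages diverge if $\e$ is small enough.
\end{proof}

\end{document}
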